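\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,geometry}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\X{\mathcal{X}}\def\I{\mathcal{I}}\def\M{\mathcal{M}}
\def\L{\mathcal{L}}\def\C{\mathcal{C}}\def\id{\mathbf{1}}
\newcommand{\ES}{\mathrm{ES}}\newcommand{\VaR}{\mathrm{VaR}}
\numberwithin{equation}{section}\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Risk measures induced by the optimality of layer contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Layer contracts, which pay the loss above a deductible up to a limit, are known to be optimal under the Expected Shortfall (ES) for very general premium principles. We prove the converse, and determine for every $k$ the preferences under which $k$ layers suffice. A menu of contracts is called complete if, for every loss and every risk-averse insurer, any contract can be replaced by one from the menu without hurting either party. Assuming only monotonicity and continuity of the insured's risk measure, we show that $k$-layer contracts are complete if and only if the risk measure is an infimum of increasing functions of $k$ stop-loss premiums. In particular, ES is the only positively homogeneous monetary risk measure for which one layer suffices; neither law invariance nor convexity is assumed. Moreover, if any menu of incentive-compatible contracts with pseudo-dimension $n$ is complete, then $n$ layers suffice. We also obtain converses to the comonotonic improvement theorem and to Arrow's theorem, and an exact formula for the cost of using too few layers.
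\end{abstract}

\section{Introduction}

Arrow (1963) explained why insurance contracts have deductibles: against a risk-neutral insurer, a deductible is optimal for every risk-averse insured; see also Gollier and Schlesinger (1996). In practice insurers are not risk neutral, and most contracts also carry a limit. Such a contract is called a layer, and reinsurance programs are typically built from a few layers.

A large literature derives layers from particular objectives. Chi and Tan (2013) proved that, under Value-at-Risk (VaR) and the Expected Shortfall (ES), a single layer is optimal among incentive-compatible contracts for every loaded premium principle that preserves stop-loss order. Chi (2012) and Cai and Weng (2016) obtained one or two layers for cost-of-capital criteria and for expectiles. With distortion risk measures on both sides, optimal contracts can be chosen as unions of layers (Ludkovski and Young, 2009; Assa, 2015). B{\o}lviken and Wang (2024) gave conditions on prices under which one layer is enough for VaR and ES. In all these results the objective is specified first.

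Wang et al.\ (2022) raised the converse question: which risk measures lead to the contracts seen in practice, and does this single out ES? Working with law-invariant convex risk measures, they linked Lipschitz contracts to distortion risk measures, and contracts of deductible type to mixtures of ES and the mean. Their formulation requires \emph{all} contracts of a menu, including no insurance, to be efficient at once. It thus describes parties who have nothing to gain from trade, and the level of ES is an input. The optimality theorems above make a different assertion, namely that \emph{some} contract of the menu is optimal, whatever the loss and the insurer. To our knowledge, the risk measures with this property have not been identified.

There are other characterizations of ES and its mixtures with the mean. They rest on portfolio concentration (Wang and Zitikis, 2021; Han et al., 2024), on statistical scoring (Embrechts et al., 2021), and on random assignment of losses (Blier-Wong et al., 2026). Maccheroni et al.\ (2025) and C\^ot\'e et al.\ (2025) characterize notions of risk aversion by comparing an indemnity with identically distributed payoffs. None of these works concerns the form of optimal contracts.

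We solve the converse problem for bounded losses and arbitrary monotone, continuous risk measures. Increasing contracts suffice exactly when the insured is law invariant and risk averse (Theorem \ref{th:ra}). Contracts with $k$ layers suffice exactly when her risk measure is an infimum of increasing functions of $k$ stop-loss premiums, and allowing coinsurance makes no difference (Theorem \ref{th:k}). For $k=1$ this gives the converse of the theorem of Chi and Tan:
\begin{quote}
\emph{A positively homogeneous monetary risk measure makes a single layer optimal among all contracts, for every loss and every premium principle, if and only if it is an ES} (Theorem \ref{th:ES}).
\end{quote}
We then consider menus of any shape. If a menu of incentive-compatible contracts with $n$ degrees of freedom suffices, then so do $n$ layers (Theorem \ref{th:dim}). Hence either finitely many layers are enough, or no finite-dimensional family of such contracts is. Finally, when the premium is freely negotiated, as in Wang et al.\ (2022), the mean enters as one additional statistic (Theorem \ref{th:neg}).

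Section \ref{sec:pre} recalls facts on risk measures, and Section \ref{sec:design} formulates the design problem. Section \ref{sec:main} states the results and discusses their use in designing menus. All proofs are in Section \ref{sec:proofs}.

\section{Preliminaries on risk measures}\label{sec:pre}

Let $(\Omega,\mathcal F,\P)$ be atomless. We write $\X$ for the space of essentially bounded random losses, $\|\cdot\|$ for its norm, and $\X_+$ for its non-negative elements. ``Increasing'' is meant in the weak sense. The \emph{stop-loss transform} of $Y\in\X$ is
$$H_Y(s)=\E[(Y-s)_+],\qquad s\in\R.$$
It is convex and $1$-Lipschitz, with right derivative $-\P(Y>s)$. The \emph{stop-loss order} $Y\preceq Z$ means $H_Y\le H_Z$. We use the following properties of a functional $\rho$.
\begin{itemize}
\item[] \emph{Monotonicity}: $Y\le Z$ implies $\rho(Y)\le\rho(Z)$.
\item[] \emph{Translation invariance}: $\rho(Y+c)=\rho(Y)+c$ for $c\in\R$.
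\item[] \emph{Positive homogeneity}: $\rho(\lambda Y)=\lambda\rho(Y)$ for $\lambda\ge0$.
\item[] \emph{Risk aversion}: $Y\preceq Z$ implies $\rho(Y)\le\rho(Z)$.
\end{itemize}
Risk aversion implies law invariance. In this paper, a \emph{risk measure} is any monotone and norm-continuous map $\rho:\X_+\to\R$. This includes expected disutility and rank-dependent models, with or without a single prior. A \emph{monetary risk measure} is a monotone, translation-invariant map $\rho:\X\to\R$. It is $1$-Lipschitz, so its restriction to $\X_+$ is a risk measure.

Let $\VaR_p(Y)$ be the left $p$-quantile of $Y$. For $p\in[0,1)$ put $\ES_p(Y)=(1-p)^{-1}\int_p^1\VaR_q(Y)\,\mathrm dq$, and let $\ES_1$ be the essential supremum. By Rockafellar and Uryasev (2002),
\begin{equation}\label{eq:RU}
\ES_p(Y)=\min_{t\in\R}\Big\{t+\frac{H_Y(t)}{1-p}\Big\},\qquad p\in[0,1],
\end{equation}
where $0/0=0$ and $m/0=\infty$ for $m>0$. For $p\in(0,1)$ the minimizers are the $p$-quantiles of $Y$.

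We need three standard facts; see Denneberg (1994), Shaked and Shanthikumar (2007, Section 4.A) and F\"ollmer and Schied (2016).
\begin{enumerate}[(F1)]
\item $Y\preceq Z$ if and only if $\ES_p(Y)\le\ES_p(Z)$ for all $p$, and if and only if some pair $(Y',Z')$ with the same marginal laws satisfies $Y'\le\E[Z'\mid Y']$. For $Y,Z\in\X_+$ it is enough to compare $H_Y$ and $H_Z$ on $[0,\infty)$. In particular, $Y\preceq Z$ and $Z\ge0$ imply $Y_+\preceq Z$.
\item Every $Y\in\X$ is an increasing function of some $U$ uniform on $[0,1]$. If $R,I\in\X_+$ are comonotonic, then $I=f(R+I)$ for an increasing $1$-Lipschitz $f$ with $f(0)=0$.
\item If $R,I$ are comonotonic and $J\preceq I$, then $R\preceq R+I-J$. Indeed, ES is subadditive and comonotonic-additive, so $\ES_p(R+I-J)\ge\ES_p(R)+\ES_p(I)-\ES_p(J)$.
\end{enumerate}
For $I\in\X_+$ we use the benchmark-adjusted ES of Mao and Wang (2020) and Burzoni et al.\ (2022),
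$$\psi_I(Y)=\sup_{p\in[0,1]}\{\ES_p(Y)-\ES_p(I)\}.$$
It is monetary, convex and risk averse. It satisfies $\psi_I(I)=0$, $\psi_I(0)\le 0$ and $\psi_I(Y)\ge\E[Y]-\E[I]$. Moreover, $\psi_I(Y)\le0$ if and only if $Y\preceq I$.

\section{Optimal insurance contract design}\label{sec:design}

A \emph{contract} is a Borel function $f$ on $[0,\infty)$ with $0\le f(x)\le x$, and $\I_0$ is the set of all contracts. Given a loss $X\in\X_+$, the insurer pays $f(X)$ and the insured retains $X-f(X)$. The economic setting is as follows.
\begin{enumerate}[(A)]
\item The insured evaluates her retained loss by a risk measure $\rho$. The insurer uses a risk-averse convex monetary risk measure $\psi$.
\item The premium is fixed, and its effect is included in $\rho$. Theorems \ref{th:ES} and \ref{th:neg} treat premiums that vary with the contract.
\item A menu $\M\subset\I_0$ is chosen before $X$ and $\psi$ are known.
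\end{enumerate}

\begin{definition}
A menu $\M$ is \emph{complete} for $\rho$ if, for all $X\in\X_+$, all $\psi$ as in (A) and all $f\in\I_0$, some $g\in\M$ satisfies
$$\rho(X-g(X))\le\rho(X-f(X))\quad\text{and}\quad\psi(g(X))\le\psi(f(X)).$$
\end{definition}

Thus a complete menu attains every point of every Pareto frontier. The insurer can be eliminated from the definition.

\begin{proposition}\label{pr:order}
A menu $\M$ is complete for $\rho$ if and only if, for all $X\in\X_+$ and $f\in\I_0$, some $g\in\M$ satisfies $g(X)\preceq f(X)$ and $\rho(X-g(X))\le\rho(X-f(X))$.
\end{proposition}

We consider the following menus, where $k\ge1$.
\begin{enumerate}
\item The set $\I_1$ of increasing contracts.
\item The set $\I_2$ of increasing $1$-Lipschitz contracts, also called \emph{incentive compatible}.
\item The set $\C_k$ of contracts with at most $k$ layers and coinsurance,
$$g(x)=\sum_{i=1}^k\alpha_i\,(x\wedge e_i-x\wedge d_i),\qquad 0\le d_1\le e_1\le\dots\le d_k\le e_k\le\infty,\quad\alpha_i\in[0,1].$$
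\item The set $\L_k$ of \emph{$k$-layer contracts}, for which all $\alpha_i=1$.
\end{enumerate}
We have $\L_k\subset\C_k\subset\I_2\subset\I_1\subset\I_0$. For fixed $X$, the set $\{\ell(X):\ell\in\L_k\}$ is compact in $\X$, since the parameters may be restricted to $[0,\|X\|]$.

\begin{example}[Standard policies]
The menu $\L_1$ consists of the contracts $(x-d)_+\wedge u$ with deductible $d$ and limit $u$. The menu $\C_1$ adds a coinsurance rate, and also contains quota shares.
\end{example}

The next result extends the layer construction of Chi and Tan (2013) to several thresholds and arbitrary contracts.

\begin{proposition}\label{pr:layer}
Let $X\in\X_+$, $f\in\I_0$ and $0\le t_1\le\dots\le t_k$. There are $0=s_0\le s_1\le\dots\le s_k\le\|f(X)\|$ such that the $k$-layer contract
\begin{equation}\label{eq:layer}
\ell(x)=\sum_{i=1}^k(x-t_i-s_{i-1})_+\wedge(s_i-s_{i-1})
\end{equation}
satisfies $\ell(X)\preceq f(X)$ and $H_{X-\ell(X)}(t_i)\le H_{X-f(X)}(t_i)$ for all $i$.
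\end{proposition}

\section{Risk measures implied by complete menus}\label{sec:main}

\subsection{Main characterization results}

The comonotonic improvement theorem (Landsberger and Meilijson, 1994) shows that risk-averse agents lose nothing by using incentive-compatible contracts. Our first result is its converse.

\begin{theorem}\label{th:ra}
For a risk measure $\rho$, the following are equivalent: (i) $\I_1$ is complete; (ii) $\I_2$ is complete; (iii) $\rho$ is risk averse. In particular, each of them implies that $\rho$ is law invariant.
\end{theorem}

We call $\rho$ a \emph{$k$-threshold risk measure} if
\begin{equation}\label{eq:G}
\rho(Y)=\inf_{t\in\R^k}G\big(t;H_Y(t_1),\dots,H_Y(t_k)\big),\qquad Y\in\X_+,
\end{equation}
for an extended real-valued function $G$ that is increasing in its last $k$ arguments. Such a risk measure is risk averse. For any $\rho$ and $R\in\X_+$, define
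\begin{equation}\label{eq:env}
\bar\rho_k(R)=\inf_{t\in\R^k}\ \sup\{\rho(Y):Y\in\X_+,\ H_Y(t_i)\le H_R(t_i)\text{ for all }i\}.
\end{equation}
A negative $t_i$ imposes the same constraint as $t_i=0$. Clearly $\bar\rho_k\ge\rho$. Equality holds if and only if $\rho$ is a $k$-threshold risk measure: \eqref{eq:env} has the form \eqref{eq:G}, and under \eqref{eq:G} the supremum in \eqref{eq:env} is at most $G(t;H_R(t_1),\dots,H_R(t_k))$.

\begin{theorem}\label{th:k}
For a risk measure $\rho$ and $k\ge1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\L_k$ is complete;
\item $\C_k$ is complete;
\item $\rho$ is a $k$-threshold risk measure.
\end{enumerate}
Moreover, for every risk-averse $\rho$, every $R\in\X_+$ and $\M\in\{\L_k,\C_k\}$,
\begin{equation}\label{eq:minimax}
\sup_{\substack{X\in\X_+,\ f\in\I_0\\ X-f(X)=R}}\ \ \inf_{\substack{g\in\M\\ g(X)\preceq f(X)}}\rho(X-g(X))=\bar\rho_k(R),
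\end{equation}
and the infimum in \eqref{eq:env} is attained.
\end{theorem}

By \eqref{eq:minimax}, $\bar\rho_k(R)-\rho(R)$ is the exact worst-case cost of being limited to $k$ layers for an insured who could otherwise retain $R$.

A \emph{premium principle} is a continuous map $\pi:\X_+\to\R$ that preserves $\preceq$ and satisfies $\pi(0)=0$ and $\pi(Y)\ge\E[Y]$. The classical design problem is
\begin{equation}\label{eq:P}
\min_{f\in\I_0}\rho\big(X-f(X)+\pi(f(X))\big).
\end{equation}

\begin{theorem}\label{th:ES}
Let $\rho$ be a monetary risk measure.
\begin{enumerate}[(i)]
\item $\L_k$ is complete if and only if \eqref{eq:P} has a solution in $\L_k$ for every $X\in\X_+$ and every premium principle $\pi$.
\item $\L_1$ is complete if and only if, for an increasing $\varphi:[0,\infty)\to(-\infty,\infty]$,
\begin{equation}\label{eq:phi}
\rho(Y)=\inf_{t\in\R}\big\{t+\varphi\big(\E[(Y-t)_+]\big)\big\},\qquad Y\in\X.
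\end{equation}
In this case, $\rho$ is convex if and only if $\varphi$ can be chosen convex.
\item If $\rho$ is positively homogeneous, then $\L_1$ is complete if and only if $\rho=\ES_p$ for some $p\in[0,1]$.
\end{enumerate}
\end{theorem}

Chi and Tan (2013) minimize over $\I_2$ only. For risk-averse $\rho$ this gives the same value as \eqref{eq:P}, by Theorem \ref{th:ra}. So among risk-averse, positively homogeneous monetary risk measures, their conclusion holds for ES alone. Without risk aversion, comparison with all of $\I_0$ is needed, as their result for VaR shows.

We next ask whether a menu of some other shape could be complete when layers are not. A menu $\M$ \emph{shatters} points $x_1,\dots,x_m$ if there are $y_1,\dots,y_m$ such that every subset of $\{1,\dots,m\}$ equals $\{i:g(x_i)\ge y_i\}$ for some $g\in\M$. The \emph{pseudo-dimension} $\dim\M$ is the supremum of all such $m$. It is at most $n$ if $\M$ lies in the span of $n$ functions. It is finite whenever the contracts are computed from finitely many parameters by a bounded number of arithmetic operations, exponentials and comparisons (Anthony and Bartlett, 1999, Chapters 8 and 11).

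\begin{theorem}\label{th:dim}
Let $\rho$ be a risk measure and $n\ge1$. If some menu $\M\subset\I_2$ with $\dim\M\le n$ is complete, then $\L_n$ is complete. The number $n$ of layers cannot be lowered in general. Conversely, $\dim\L_k\le2k$. Hence $\rho$ has a complete finite-dimensional menu in $\I_2$ if and only if it is a $k$-threshold risk measure for some $k$.
\end{theorem}

Finally, suppose that the premium is freely negotiated. For monetary $\rho$ and $\psi$, efficiency then amounts to solving
\begin{equation}\label{eq:sum}
\min_{f\in\I_0}\{\rho(X-f(X))+\psi(f(X))\};
\end{equation}
this is the problem studied by Wang et al.\ (2022).

\begin{theorem}\label{th:neg}
For a monetary risk measure $\rho$ and $k\ge1$, the following are equivalent:
\begin{enumerate}[(i)]
\item \eqref{eq:sum} has a solution in $\L_k$ for every $X\in\X_+$ and every $\psi$ as in (A);
\item the same holds with $\C_k$ in place of $\L_k$;
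\item for an extended real-valued $G$ that is increasing in its last $k+1$ arguments,
$$\rho(Y)=\inf_{t\in\R^k}G\big(t;\E[Y],H_Y(t_1),\dots,H_Y(t_k)\big),\qquad Y\in\X.$$
\end{enumerate}
\end{theorem}

For $k=1$ this class contains the mixtures of ES and the mean. It also contains the expectiles $\inf\{t:(2\tau-1)H_Y(t)+(1-\tau)(\E[Y]-t)\le0\}$ with $\tau\in[1/2,1)$.

\subsection{Choosing a menu}

The theorems give the exact number of layers needed in the two most common models.

\begin{proposition}\label{pr:ex}
\begin{enumerate}[(i)]
\item Let $\rho=\int_{[0,1]}\ES_p\,\mu(\mathrm dp)$ for a probability measure $\mu$. Then $\L_k$ is complete if and only if $\mu$ has at most $k$ support points. The conditions of Theorem \ref{th:neg} hold if and only if $\mu$ has at most $k$ support points in $(0,1]$.
\item Let $\rho(Y)=\E[u(Y)]$ for a continuous increasing $u$ on $[0,\infty)$. Then $\L_k$ is complete if and only if $u(x)=a+\sum_{i=1}^kb_i(x-t_i)_+$ for some $a\in\R$ and $b_i,t_i\ge0$.
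\end{enumerate}
\end{proposition}

In particular, by Theorem \ref{th:dim}, an insured with strictly convex disutility has no complete finite-dimensional menu in $\I_2$. Both features of a layer are needed to reach $\ES_p$ with $p\in(0,1)$, as the next result shows.

\begin{proposition}\label{pr:arrow}
Let $\rho$ be a risk measure.
\begin{enumerate}[(i)]
\item The deductibles $x\mapsto(x-d)_+$, $d\ge0$, are complete if and only if $\rho(Y)=\rho(\|Y\|)$ on $\X_+$.
\item The limits $x\mapsto x\wedge d$, $d\ge0$, are complete if and only if $\rho(Y)=\rho(\E[Y])$ on $\X_+$.
\end{enumerate}
\end{proposition}

Since $x-(x-d)_+=x\wedge d$, exchanging the two parties in (ii) gives a converse to Arrow's theorem. Deductibles suffice against all risk-averse insureds and for all losses only if the insurer is risk neutral. Table \ref{tab} collects the classification.

\begin{table}[htbp]
\centering
\begin{tabular}{lcl}
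\toprule
Complete menu & & Risk measure of the insured\\\midrule
deductibles & $\iff$ & function of the maximal loss\\
limits & $\iff$ & function of the mean\\
one layer ($\rho$ monetary, homogeneous) & $\iff$ & ES\\
$k$ layers, with or without coinsurance & $\iff$ & $k$-threshold\\
some finite-dimensional menu in $\I_2$ & $\iff$ & $k$-threshold for some $k$\\
all increasing contracts & $\iff$ & risk averse\\\bottomrule
\end{tabular}
\caption{Complete menus and the risk measures they induce}\label{tab}
\end{table}

\section{Proofs of main results and technical lemmas}\label{sec:proofs}

The main proofs rely on three lemmas, which are stated and proved in Section \ref{sec:lem} independently of the theorems. Lemma \ref{lem:ra} derives risk aversion from small contracts. Lemma \ref{lem:lim} passes to limits of stop-loss transforms. Lemma \ref{lem:large} shows that, on a very dispersed loss, $k$ layers leave a retention that is unbounded in the limit or concentrates on $k$ points.

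\subsection{Proofs of main results}

\begin{proof}[Proof of Proposition \ref{pr:order}]
Sufficiency holds because every insurer is risk averse. For necessity, take $\psi=\psi_{f(X)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:layer}]
Write $I=f(X)$ and $R=X-I$. For $s\ge0$ put
$$K_i(s)=H_X(s+t_i)-H_R(t_i)\quad(i\le k),\qquad K_{k+1}(s)=0,\qquad K=\max_{i\le k+1}K_i.$$
Since $(X-s-t_i)_+\le(I-s)_++(R-t_i)_+$, we have $K\le H_I$. For $i<j$, the difference $K_j-K_i$ is increasing. Hence the largest maximizing index $j(s)$ is increasing in $s$, and it equals $k+1$ for $s\ge\|I\|$. Let $s_i=\inf\{s\ge0:j(s)>i\}$ for $1\le i\le k$. Then $K=K_i$ on $(s_{i-1},s_i)$ and $K=0$ on $[s_k,\infty)$.

Define $\ell$ by \eqref{eq:layer}. Its layers $[t_i+s_{i-1},t_i+s_i]$ do not overlap. For $s\in(s_{i-1},s_i)$ we have $\ell(x)>s$ if and only if $x>t_i+s$. So $H_{\ell(X)}$ and $K$ have the same right derivative on these intervals, and both vanish on $[s_k,\infty)$. Therefore $H_{\ell(X)}=K\le H_I$ on $[0,\infty)$, that is, $\ell(X)\preceq I$.

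The functions $\ell(x)$ and $x-\ell(x)$ are increasing, and at $x=t_i+s_i$ they equal $s_i$ and $t_i$. Thus
$$(x-t_i-s_i)_+=(\ell(x)-s_i)_++(x-\ell(x)-t_i)_+.$$
Taking expectations gives $H_{X-\ell(X)}(t_i)=H_X(t_i+s_i)-K(s_i)\le H_R(t_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ra}]
``(iii)$\Rightarrow$(ii)'': Apply Proposition \ref{pr:layer} with the thresholds $i/n$, $0\le i\le n^2$. Along a subsequence, the resulting contracts converge locally uniformly to some $g\in\I_2$. Then $g(X)\preceq f(X)$ and $X-g(X)\preceq X-f(X)$. ``(ii)$\Rightarrow$(i)'' is trivial.

``(i)$\Rightarrow$(iii)'': Let $Y\preceq Z$ in $\X_+$. Put $v=\rho(Z)$ and $\mathcal A=\{W\in\X:\rho(W_+)\le v\}$. This set is closed, contains $0$, and contains everything below any of its elements. We must show that $Y\in\mathcal A$. This is clear if $\mathcal A$ contains all constants. Otherwise,
$$\tilde\rho(W)=\min\{c\in\R:W-c\in\mathcal A\}$$
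defines a monetary risk measure. We verify the hypothesis of Lemma \ref{lem:ra} for it.

Let $W$ be simple and $f\ge0$. Put $c=\tilde\rho(W-f(W))$, $X=(W-c)_+$ and $R=(W-f(W)-c)_+$, so that $\rho(R)\le v$. We have $0\le X-R\le X\wedge f(W)$. Also, $X-R$ is a function of $X$, because it vanishes on $\{X=0\}$ and $W=X+c$ elsewhere. By Proposition \ref{pr:order}, some $g\in\I_1$ satisfies $g(X)\preceq X-R\le f(W)$ and $\rho(X-g(X))\le v$. Since $(W-c-g(X))_+=X-g(X)$, we get $\tilde\rho(W-g(X))\le c$. As $g(X)$ is an increasing function of $W$, the hypothesis holds.

Lemma \ref{lem:ra} now gives $\tilde\rho(Y)\le\tilde\rho(Z)\le0$, so $Y\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:k}]
Let $\rho$ be risk averse, and denote the left side of \eqref{eq:minimax} by $w$. For any $X$, $f$ and $t\in[0,\infty)^k$, the retention given by Proposition \ref{pr:layer} satisfies the constraints in \eqref{eq:env}. Hence $w\le\bar\rho_k(R)$.

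For the reverse inequality we may assume $w<\infty$. Take $X_n=R+I_n$ as in Lemma \ref{lem:large}. By (F2), $I_n$ is the indemnity of a contract on $X_n$. So there are $g_n\in\M$ such that $g_n(X_n)\preceq I_n$ and $Z_n=X_n-g_n(X_n)$ satisfies $\rho(Z_n)\le w+1/n$. By Lemmas \ref{lem:large} and \ref{lem:lim}(i), there is $t\in\R^k$ such that $\rho(Y)\le w$ for all $Y\in\X_+$ with $H_Y(t_i)\le H_R(t_i)$ for all $i$. This proves \eqref{eq:minimax} and the attainment.

``(i)$\Rightarrow$(ii)'' is trivial. Under (ii), $\rho$ is risk averse by Theorem \ref{th:ra}, and $w\le\rho(R)$ for $\M=\C_k$ by Proposition \ref{pr:order}. Thus $\bar\rho_k=\rho$, which is (iii). Under (iii), $\rho$ is risk averse and $w=\rho(R)$ for $\M=\L_k$. The inner infimum in \eqref{eq:minimax} is attained by compactness, so (i) follows from Proposition \ref{pr:order}.
\end{proof}

We prove Theorem \ref{th:neg} next, because it is used for Theorem \ref{th:ES}.

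\begin{proof}[Proof of Theorem \ref{th:neg}]
``(i)$\Rightarrow$(ii)'' is trivial.

``(ii)$\Rightarrow$(iii)'': Given $X$ and $f$, write $I=f(X)$. Let $g\in\C_k$ solve \eqref{eq:sum} with $\psi=\psi_I$, and put $c=-\psi_I(g(X))$. Then
\begin{equation}\label{eq:side}
g(X)+c\preceq I\quad\text{and}\quad\rho(X-g(X)-c)\le\rho(X-I).
\end{equation}
For a simple $X$ and any $f\ge0$, adding a constant to $X$ ensures $f(X)\le X$. So Lemma \ref{lem:ra} applies, and $\rho$ is risk averse.

Now fix $R\in\X_+$ and apply \eqref{eq:side} to the pairs $(X_n,I_n)$ of Lemma \ref{lem:large}. The resulting $Z_n$ satisfy $\rho(Z_n)\le\rho(R)$ and $\E[Z_n]\ge\E[R]$. By Lemmas \ref{lem:large} and \ref{lem:lim}(i), there is $t\in\R^k$ such that
\begin{equation}\label{eq:side2}
\rho(Y)\le\rho(R)\quad\text{whenever }\E[Y]\le\E[R]\text{ and }H_Y(t_i)\le H_R(t_i)\text{ for all }i.
\end{equation}
By translation, such a $t$ exists for every $R\in\X$. Hence (iii) holds with
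$$G(t;m_0,\dots,m_k)=\sup\{\rho(Y):Y\in\X,\ \E[Y]\le m_0,\ H_Y(t_i)\le m_i\text{ for all }i\}.$$

``(iii)$\Rightarrow$(i)'': Fix $X$, $\psi$, $f$ and $t$, and write $R=X-f(X)$. Choose $C>\|X\|+\max_i|t_i|$. Apply Proposition \ref{pr:layer} to the loss $X+C$, the indemnity $f(X)$ and the thresholds $0,t_1+C,\dots,t_k+C$, arranged in increasing order. The resulting $\tilde\ell\in\L_{k+1}$ has first layer $[0,s_1]$ with $s_1<C$. So $\tilde\ell(X+C)=c+\ell(X)$ for some constant $c$ and some $\ell\in\L_k$.

The variable $R'=X-\ell(X)-c$ satisfies $\E[R']\le\E[R]$ and $H_{R'}(t_i)\le H_R(t_i)$ for all $i$. Therefore
$$\rho(X-\ell(X))+\psi(\ell(X))=\rho(R')+\psi(\ell(X)+c)\le G\big(t;\E[R],H_R(t_1),\dots,H_R(t_k)\big)+\psi(f(X)).$$
Taking the infimum over $t$ and $f$ shows that the minimum over $\L_k$, which is attained, solves \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ES}]
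(i) If $\L_k$ is complete, Proposition \ref{pr:order} shows that each contract is matched in \eqref{eq:P} by one in $\L_k$. The minimum over $\L_k$ is attained by compactness.

Conversely, suppose that \eqref{eq:P} always has a solution in $\L_k$. For every $\psi$ as in (A), $\psi-\psi(0)$ is a premium principle, since $\E[Y]\preceq Y$. So Theorem \ref{th:neg} applies, and $\rho$ is risk averse.

Fix $X$ and $f$, and write $I=f(X)$ and $R=X-I$. For $m\ge1$,
$$\pi_m(Y)=(m\E[Y])\wedge\E[I]+m\,(\psi_I(Y))_+$$
is a premium principle with $\pi_m(I)=\E[I]$. Hence there are $\ell_m\in\L_k$ with
$$\rho(X-\ell_m(X))+\pi_m(\ell_m(X))\le\rho(R)+\E[I].$$
Along a subsequence, $\ell_m(X)\to\ell(X)$ for some $\ell\in\L_k$. The premiums $\pi_m(\ell_m(X))$ are bounded, so $\psi_I(\ell(X))\le0$. If $\E[\ell(X)]>0$, these premiums are eventually at least $\E[I]$. Otherwise $\ell(X)=0$. Thus one of the following holds:
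\begin{enumerate}[(a)]
\item $\ell(X)\preceq I$ and $\rho(X-\ell(X))\le\rho(R)$;
\item $\rho(X-\E[I])\le\rho(R)$.
\end{enumerate}
Now fix $R\in\X_+$ and apply this to the pairs $(X_n,I_n)$ of Lemma \ref{lem:large}. If (a) holds for infinitely many $n$, Lemmas \ref{lem:large} and \ref{lem:lim}(i) give $\bar\rho_k(R)\le\rho(R)$. Otherwise (b) holds for all large $n$. The variables $Z_n=X_n-\E[I_n]$ have mean $\E[R]$, and
$$H_{Z_n}(0)\ge\E[(I_n-\E[I_n])_+]\ge\tfrac12\big(\E[I_n]-e^{n/2}\big)\to\infty.$$
So $H_{Z_n}\to\infty$ pointwise, and Lemma \ref{lem:lim}(i) gives $\rho(Y)\le\rho(R)$ whenever $\E[Y]\le\E[R]$. Taking $t=0$ in \eqref{eq:env}, we again get $\bar\rho_k(R)\le\rho(R)$. By Theorem \ref{th:k}, $\L_k$ is complete.

(ii) Formula \eqref{eq:phi} is a special case of \eqref{eq:G}, so it implies completeness. Conversely, let $\L_1$ be complete, and put
$$\varphi(m)=\sup\{\rho(mW):W\in\X_+,\ \E[W]\le1\}.$$
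For all $Y\in\X$ and $t\in\R$, we have $\rho(Y)\le t+\rho((Y-t)_+)\le t+\varphi(H_Y(t))$. For $Y\in\X_+$ and $t\ge0$, each variable $Z=t+H_Y(t)W$ with $W$ as above satisfies $H_Z(t)\le H_Y(t)$. Hence
$$\inf_{t\ge0}\{t+\varphi(H_Y(t))\}\le\bar\rho_1(Y)=\rho(Y).$$
This proves \eqref{eq:phi} on $\X_+$, and on $\X$ by translation. If $\rho$ is convex, then $\varphi$ is a supremum of convex functions. If $\varphi$ is convex and increasing, then $t+\varphi(H_Y(t))$ is jointly convex in $(t,Y)$, so $\rho$ is convex.

(iii) If $\rho$ is positively homogeneous, the function $\varphi$ above satisfies $\varphi(0)=0$ and $\varphi(m)=bm$ for $m>0$, where $b=\varphi(1)\in[1,\infty]$. By \eqref{eq:RU} and (ii), completeness gives $\rho=\ES_{1-1/b}$. The converse follows from \eqref{eq:RU} and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
By Theorem \ref{th:ra}, $\rho$ is risk averse. Fix $R\in\X_+$ and put $v=\rho(R)$. By Theorem \ref{th:k}, it suffices to show that $\bar\rho_n(R)\le v$. We may assume that $\rho(C)>v$ for some constant $C$, as the claim is trivial otherwise.

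\emph{Step 1: a maximal stop-loss transform.} Let $\mathcal H$ be the set of pointwise limits of sequences $H_{Z_m}$ with $Z_m\in\X_+$ and $\limsup\rho(Z_m)\le v$. Along such a sequence, $\E[Z_m]<C$ eventually. By the Arzel\`a--Ascoli theorem and a diagonal argument, $\mathcal H$ is compact for locally uniform convergence. Among its elements above $H_R$, choose $H$ maximizing $\int_0^\infty H(s)e^{-s}\,\mathrm ds$. No other element of $\mathcal H$ lies above $H$.

Let $F$ be one plus the right derivative of $H$. It is the distribution function of a law on $[0,\infty)$. If this law has at most $n$ support points, Lemma \ref{lem:lim} gives $\bar\rho_n(R)\le v$. So suppose that it has support points $a_0<\dots<a_n$. We will show that $\M$ shatters $n+1$ points, a contradiction.

\emph{Step 2: stability.} For integers $m>H(0)\vee a_n$, let $H_m$ be the supremum of all affine minorants of $H$ that are non-positive at $m$. This function is convex, equals $H(0)-s$ for $s\le0$, and vanishes on $[m,\infty)$. So $H_m=H_{Y_m}$ for some $Y_m\in\X_+$. Every affine minorant of $H$ with negative slope is eventually included, so $H_m\uparrow H$.

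If $H(m)=0$ then $H_m=H$, and otherwise $H_m>0$ on $(-\infty,m)$. In both cases $\|Y_m\|\ge a_n$. Lemma \ref{lem:lim}(i) gives $\rho(Y_m)\le v$. Choose $\delta_m>0$ with $\rho(Y_m+\delta_m)\le v+1/m$.

Given $\eta>0$ and finitely many continuity points $s$ of $F$, the following holds for all large $m$:
\begin{equation}\label{eq:stab}
Z\in\X_+,\quad Y_m\preceq Z,\quad\rho(Z)\le v+1/m\quad\Longrightarrow\quad|\P(Z\le s)-F(s)|<\eta.
\end{equation}
Indeed, along a sequence of counterexamples, $H_Z$ would have a limit point in $\mathcal H$ above $H$, which must be $H$. Derivatives of convergent convex functions converge wherever the limit is differentiable, which is a contradiction.

\emph{Step 3: test losses.} Let $W\in\X_+$ be an increasing function of a uniform $U$. Let $c\ge\|W\|+2$ and $0<q_1<\dots<q_j<1$, and put
$$X=W+c\sum_{i=1}^j\id_{\{U>q_i\}},\qquad x_i=ic-1.$$
Then $\P(X<x_i)=\P(X\le x_i)=q_i$ for $i\le j$, and $X<x_{j+1}$. By (F2), Proposition \ref{pr:order} and (F3), there is $g\in\M$ such that $r(x)=x-g(x)$ and $Z=r(X)$ satisfy $W\preceq Z$ and $\rho(Z)\le\rho(W)$. Since $r$ is increasing, we have $r(x_{j+1})\ge\|Z\|\ge\|W\|$. For the same reason, for $i\le j$ and any $s$,
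\begin{equation}\label{eq:sign}
q_i>\P(Z\le s)\ \Longrightarrow\ r(x_i)>s,\qquad\quad q_i<\P(Z\le s)\ \Longrightarrow\ r(x_i)\le s.
\end{equation}

\emph{Step 4: shattering.} Choose continuity points $s_i\in(a_{i-1},a_i)$ of $F$ for $1\le i\le n$. Then $0<F(s_1)<\dots<F(s_n)<1$. Fix $\eta$ smaller than half of each gap in this chain, and $m$ such that \eqref{eq:stab} holds at $s_1,\dots,s_n$. Put $W^+=Y_m+\delta_m$.

Choose a continuity point $s_{n+1}\in(a_n,\|W^+\|)$; then $F(s_{n+1})>F(s_n)$. Fix $\eta'\le\eta$ smaller than half of this gap, and $m'$ such that \eqref{eq:stab} holds with $\eta'$ and $m'$ at $s_1,\dots,s_{n+1}$. Put $W^-=Y_{m'}$ and $c=\|W^+\|\vee\|W^-\|+2$.

Let $\sigma\in\{-1,1\}^{n+1}$. If $\sigma_{n+1}=1$, apply Step 3 with $W=W^+$, $j=n$ and $q_i=F(s_i)+\sigma_i\eta$; here $r(x_{n+1})\ge\|W^+\|>s_{n+1}$. If $\sigma_{n+1}=-1$, apply it with $W=W^-$, $j=n+1$ and $q_i=F(s_i)+\sigma_i\eta'$. By \eqref{eq:stab} and \eqref{eq:sign}, in both cases
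$$g(x_i)\ge x_i-s_i\iff r(x_i)\le s_i\iff\sigma_i=-1,\qquad 1\le i\le n+1.$$
The points $x_i$ and $s_i$ do not depend on $\sigma$. So $\M$ shatters $x_1,\dots,x_{n+1}$, and the first assertion is proved.

\emph{Step 5: the remaining assertions.} Let $\rho(Y)=\sum_{i=1}^nH_Y(t_i)$ with $0\le t_1<\dots<t_n$. By Proposition \ref{pr:ex}(ii), whose proof does not use the present theorem, $n$ layers are needed. By Proposition \ref{pr:layer}, the contracts \eqref{eq:layer} with these fixed $t_i$ form a complete menu. For $y\in[t_i,t_{i+1})$, where $t_{n+1}=\infty$, the inequality $x-\ell(x)\le y$ means $s_i\ge x-y$. For $y<t_1$ it does not depend on the parameters. Among any $n+1$ such inequalities, one is therefore constant or two are nested. Hence this menu has dimension at most $n$.

Finally, suppose that $\L_k$ shatters $x_1<\dots<x_m$. Then for some $\ell,\tilde\ell\in\L_k$, the difference $\ell-\tilde\ell$ alternates strictly in sign at these points, starting with a positive value. It vanishes at $0$, so its derivative takes the values $1,-1,1,\dots$ at $m$ successive points. The points with value $1$ lie in different layers of $\ell$. Thus $m\le2k$.
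\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ex}]
The ``if'' parts follow from \eqref{eq:RU} and Theorems \ref{th:k} and \ref{th:neg}.

For the ``only if'' parts, let $R$ be uniform on $[0,b]$. Take thresholds attaining \eqref{eq:env}, or those in \eqref{eq:side2}. Move each to the nearest point of $[0,b]$, which only strengthens its constraint on $Y\in\X_+$. Call the resulting set $T$, and add $0$ to it in the case of \eqref{eq:side2}. Then $\rho(Y)\le\rho(R)$ for all $Y\in\X_+$ with $H_Y\le H_R$ on $T$.

Choose $Y\in\X_+$ such that $H_Y$ interpolates $H_R$ linearly at the points of $T\cup\{b+1\}$, has slope $-1$ to their left, and vanishes to their right. Then $H_Y\ge H_R$, with strict inequality on $[0,b]\setminus T$, because $H_R$ is strictly convex on $[0,b]$.

(i) We have $\ES_p(Y)\ge\ES_p(R)$ for all $p$, and equality forces $bp\in T$. For $p\in(0,1)$ this follows from \eqref{eq:RU}, whose only minimizer for $R$ is $bp$. For $p=0$ and $p=1$, compare the transforms at $0$ and at $b$. So $\mu$ is concentrated on $T/b$.

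(ii) Risk aversion implies that $u$ is convex. Hence $\rho(Y)=u(0)+\int H_Y\,\mathrm d\nu$, where $\nu$ is the measure on $[0,\infty)$ with $u(x)=u(0)+\int(x-s)_+\,\nu(\mathrm ds)$. It follows that $\nu([0,b]\setminus T)=0$. As $b$ is arbitrary, $\nu$ has at most $k$ support points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:arrow}]
(i) For the ``if'' part, take $d=\|X-f(X)\|$, so that $(X-d)_+\le f(X)$ and $X\wedge d\le d$. Conversely, given $R\in\X_+$, consider the loss $X=R+\|R\|$ with the constant indemnity $\|R\|$. The relation $(X-d)_+\preceq\|R\|$ forces $d\ge\|R\|$, and so $X\wedge d\ge\|R\|$. Completeness gives $\rho(\|R\|)\le\rho(R)$, and monotonicity gives equality.

(ii) The ``if'' part is Proposition \ref{pr:layer} with $k=1$ and $t_1=0$. Conversely, $\rho$ is risk averse by Theorem \ref{th:ra}. Completeness, the last sentence of Lemma \ref{lem:large} and Lemma \ref{lem:lim}(i) give $\rho(Y)\le\rho(R)$ for all $Y,R\in\X_+$ with $\E[Y]\le\E[R]$.
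\end{proof}

\subsection{Technical lemmas}\label{sec:lem}

The first lemma obtains law invariance and risk aversion from the existence of monotone improvements. Its Step 1 derives a condition of Schur--Ostrowski type. The passage from averaging to law invariance in Steps 3 and 4 goes back to Cherny and Grigoriev (2007). We include a proof, modelled on counter-current heat exchange, to make clear that convexity is not needed.

\begin{lemma}\label{lem:ra}
Let $\rho$ be a monetary risk measure. Suppose that for every simple $X\in\X$ and every function $f\ge0$ there is an increasing function $g$ with $g(X)\preceq f(X)$ and $\rho(X-g(X))\le\rho(X-f(X))$. Then $\rho$ is risk averse.
\end{lemma}

\begin{proof}
By (F1) and monotonicity, we may replace $g$ by $g_+$ and so assume $g\ge0$.

\emph{Step 1: gradients are ordered like losses.} Fix a partition $A_1,\dots,A_n$ of $\Omega$ with $p_l=\P(A_l)>0$. Put $\Phi(y)=\rho(\sum_ly_l\id_{A_l})$ for $y\in\R^n$. Call $y$ \emph{regular} if its coordinates are distinct and $\Phi$ is differentiable at $y$. Since $\Phi$ is Lipschitz, almost every $y$ is regular. At a regular $y$, put $z_l=\partial_l\Phi(y)/p_l\ge0$. We claim that $y_i<y_j$ implies $z_i\le z_j$.

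Suppose instead that $z_i>z_j$, and let $S=\{l:z_l\ge z_i\}$. Apply the hypothesis to $X=\sum_ly_l\id_{A_l}$ with $f(y_l)=\varepsilon\id_S(l)$, and put $w^\varepsilon_l=g(y_l)/\varepsilon$. Then
$$w^\varepsilon\in[0,1]^n,\qquad w_i^\varepsilon\le w_j^\varepsilon,\qquad\sum_lp_lw_l^\varepsilon\le\sum_{l\in S}p_l,\qquad\Phi(y-\varepsilon w^\varepsilon)\le\Phi(y-\varepsilon\id_S).$$
A limit point $w$ of $w^\varepsilon$ as $\varepsilon\downarrow0$ satisfies the first three relations. By differentiability, it also satisfies $\sum_lp_lz_lw_l\ge\sum_{l\in S}p_lz_l$. Choose $\theta$ with $\max_{l\notin S}z_l<\theta<z_i$. As $\theta>0$,
$$\sum_lp_l(z_l-\theta)(w_l-\id_S(l))\ge0.$$
Every term is non-positive, so all terms vanish and $w=\id_S$. Then $w_i=1>0=w_j$, a contradiction.

\emph{Step 2: averaging reduces risk.} Fix a non-empty $B\subset\{1,\dots,n\}$. Let $\bar y$ be obtained from $y$ by replacing the coordinates in $B$ by their $p$-weighted mean, and let $y^s=(1-s)y+s\bar y$. For $s<1$, the map $y\mapsto y^s$ is linear and invertible. By Fubini's theorem, for almost every $y$ the point $y^s$ is regular for almost every $s\in[0,1)$. At such $s$, with $z$ evaluated at $y^s$,
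$$\frac{\mathrm d}{\mathrm ds}\Phi(y^s)=\sum_{l\in B}p_lz_l(\bar y_l-y_l)\le0$$
by Chebyshev's sum inequality, since $z$ and $y$ are similarly ordered on $B$. Hence $\Phi(\bar y)\le\Phi(y)$ for almost every $y$, and for every $y$ by continuity.

The partition was arbitrary, so averaging a simple random variable over an event does not increase $\rho$. By uniform approximation, $\rho(\E[Z\mid\mathcal G])\le\rho(Z)$ for all $Z\in\X$ and all finite $\sigma$-fields $\mathcal G\subset\mathcal F$.

\emph{Step 3: swaps preserve risk.} Let a simple $Y$ equal $a$ on $A$ and $b$ on $B$, where $A,B$ are disjoint and $\P(A)=\P(B)>0$. Split $A$ and $B$ into equally likely parts $A_1,\dots,A_N$ and $B_1,\dots,B_N$. Average successively over $A_i\cup B_j$, taking the pairs $(i,j)$ in lexicographic order. The common value $T(i,j)$ after step $(i,j)$ satisfies
$$T(i,j)=\tfrac12\big(T(i-1,j)+T(i,j-1)\big),\qquad T(i,0)=a,\quad T(0,j)=b.$$
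So $T(i,j)=a+(b-a)q(i,j)$, where $q(i,j)$ is the probability that a fair coin shows $i$ heads before $j$ tails. The final value on $A_i$ is $T(i,N)$.

Let $D_N$ be the number of heads before the $N$th tail. By the law of large numbers,
$$\frac1N\sum_{i=1}^Nq(i,N)=\E\Big[\frac{D_N}{N}\wedge1\Big]\to1.$$
Now average over $A$, and then over $B$. As $N\to\infty$, the value on $A$ tends to $b$. The mean is preserved, so the value on $B$ tends to $a$. By Step 2 and continuity, swapping the two values does not increase $\rho$. By symmetry, it preserves $\rho$.

\emph{Step 4: law invariance.} Let $Y,Y'$ be simple with the same law. The numbers $\P(Y=a,Y'=b)$, $a\ne b$, form a circulation on the set of values. If they are not all zero, they are positive along some cycle; let $\delta$ be their minimum on it. Choose a subset of probability $\delta$ from each event of the cycle, and permute the values of $Y$ cyclically so that $Y=Y'$ on these subsets. This is a product of swaps, and it reduces the number of positive entries. After finitely many steps we obtain $\rho(Y)=\rho(Y')$. General $Y,Y'$ are handled through $\lfloor nY\rfloor/n$ and $\lfloor nY'\rfloor/n$.

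\emph{Step 5: risk aversion.} Let $Y\preceq Z$. By (F1) and Step 4, we may assume $Y\le\E[Z\mid Y]$. With $\mathcal G_n=\sigma(\lfloor nY\rfloor)$, we get $Y\le\E[Z\mid\mathcal G_n]+1/n$. Step 2 gives $\rho(Y)\le\rho(Z)+1/n$ for every $n$.
\end{proof}

The next lemma takes the place of continuity under convergence in distribution, which we have not assumed.

\begin{lemma}\label{lem:lim}
\begin{enumerate}[(i)]
\item Let $Y,Z_n\in\X$ satisfy $\liminf H_{Z_n}\ge H_Y$ pointwise and $\liminf\E[Z_n]\ge\E[Y]$. Then $\rho(Y)\le\liminf\rho(Z_n)$ for every risk-averse monetary $\rho$. If $Y,Z_n\in\X_+$, the condition on means is automatic, and the conclusion holds for every risk-averse risk measure.
\item Let $R\in\X$, and let $H\ge H_R$ be a finite pointwise limit of stop-loss transforms that is affine on each component of $\R\setminus\{t_1,\dots,t_k\}$. If $H_Y(t_i)\le H_R(t_i)$ for all $i$, then $H_Y\le H$.
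\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\varepsilon>0$, and let $a$ and $b$ be the essential infimum and supremum of $Y$. We show that $H_Y(s+\varepsilon)\le H_{Z_n}(s)$ for all $s$ when $n$ is large. For $s\ge b-\varepsilon$, the left side is zero. For $s\le a-\varepsilon$, it equals $\E[Y]-\varepsilon-s$, which is at most $\E[Z_n]-s\le H_{Z_n}(s)$ for large $n$. On $[a-\varepsilon,b-\varepsilon]$, the continuous function $H_Y(s)-H_Y(s+\varepsilon)$ is positive, hence at least some $\delta>0$. By equicontinuity, $H_{Z_n}\ge H_Y-\delta$ on this interval for large $n$.

Thus $Y-\varepsilon\preceq Z_n$ eventually, and the monetary case follows. For non-negative variables, the mean is the stop-loss transform at $0$, and $(Y-\varepsilon)_+\preceq Z_n$ by (F1). Now let $\varepsilon\downarrow0$.

(ii) Order the thresholds. Between consecutive ones, $H_Y\le H$ by convexity of $H_Y$. The slopes of $H$ lie in $[-1,0]$, and $H(s)\ge(\E[R]-s)_+$. So $H$ has slope $-1$ to the left of $t_1$ and slope $0$ to the right of $t_k$. As $H_Y$ is decreasing and $1$-Lipschitz, $H_Y\le H$ on these half-lines too.
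\end{proof}

The last lemma provides the losses on which the number of layers becomes binding. Their exponential spread is what removes the effect of coinsurance.

\begin{lemma}\label{lem:large}
Let $R\in\X_+$ be an increasing function of a uniform $U$, and put $I_n=e^{nU}$ and $X_n=R+I_n$. For infinitely many $n$, let $g_n\in\C_k$ and $c_n\in\R$ satisfy $g_n(X_n)+c_n\preceq I_n$, and put $Z_n=X_n-g_n(X_n)-c_n$. Then $R\preceq Z_n$. Moreover, there are a subsequence and $t\in\R^k$ such that $\liminf H_{Z_n}\ge H_Y$ along the subsequence, for every $Y\in\X$ with $H_Y(t_i)\le H_R(t_i)$ for all $i$. If $k=1$, $c_n=0$ and each $g_n$ has the form $x\wedge d$, one can take $t=0$.
\end{lemma}

\begin{proof}
The relation $R\preceq Z_n$ is (F3). If $H_{Z_n}(0)$ is unbounded, then $H_{Z_n}\to\infty$ pointwise along a subsequence, and any $t$ works. Otherwise, pass to a subsequence along which $H_{Z_n}\to H\ge H_R$ locally uniformly.

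Put $b=1+\|R\|$. As a function of $U$, the loss $X_n$ increases at rate at least $n$, and $e^{nU}\le X_n\le be^{nU}$. Hence, for $0<x\le y$,
\begin{equation}\label{eq:spread}
\P(x\le X_n\le y)\le\frac1n\min\Big\{y-x,\ \log\frac{by}{x}\Big\}.
\end{equation}

We may assume that the layers of $g_n$ lie in $[0,\|X_n\|]$. Let $r_n(x)=x-g_n(x)-c_n$, and let $\tau_{n,i}$ be the value of $r_n$ at the left end of the $i$th layer. Along a further subsequence, $\tau_{n,i}\to t_i\in[-\infty,\infty]$ for each $i$. Let $J=[a,a']$ be a compact interval containing no $t_i$. For some $\varepsilon>0$ and all large $n$, it lies at distance at least $\varepsilon$ from every $\tau_{n,i}$. We bound $\P(Z_n\in J)$ piece by piece.

Outside the layers there are at most $k+1$ intervals, on which $r_n$ has slope $1$. By \eqref{eq:spread}, each contributes at most $(a'-a)/n$.

On a layer with left end $d$, we have $r_n(x)=\tau+\beta(x-d)$ with $\beta\in[0,1]$ and $\tau=\tau_{n,i}$. This value can lie in $J$ only if $\beta>0$, $a\ge\tau+\varepsilon$ and
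$$d+\frac{a-\tau}{\beta}\le x\le d+\frac{a'-\tau}{\beta}.$$
The ratio of these endpoints is at most $1+(a'-a)/\varepsilon$. By \eqref{eq:spread}, the layer contributes at most $n^{-1}\log\big(b+b(a'-a)/\varepsilon\big)$.

Therefore $\P(Z_n\in J)\to0$. This probability bounds the variation of the slope of $H_{Z_n}$ on $J$, so $H$ is affine on $J$. Replace any infinite $t_i$ by $0$ and apply Lemma \ref{lem:lim}(ii). In the last case of the statement, $\tau_{n,1}=0$ for all $n$, so $t=0$.
\end{proof}

\section{Concluding remarks}

We have identified the risk measures for which any given number of layers is enough, and shown that no other finite-dimensional family of incentive-compatible contracts is complete for a risk measure outside these classes. The familiar policy with a deductible and a limit characterizes ES among positively homogeneous monetary risk measures. This gives ES a foundation that is specific to insurance and allows genuine gains from trade.

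The results concern bounded losses, and they require a menu to work against every risk-averse insurer. A narrower class of insurers, such as expected utility maximizers, may leave room for more risk measures. Theorem \ref{th:dim} does not cover menus outside $\I_2$, such as contracts that stop paying above a cut-off. These cases remain open.

\end{document}
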